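\documentclass[10pt,reqno]{amsart}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{FDa}{Assumption FD1}
\newtheorem*{FDb}{Assumption FD2}
\newtheorem*{FDc}{Assumption FD3}
\newtheorem*{FDd}{Assumption FD4}
\newtheorem*{FDDK}{Definition FD-DK}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Mt}{\mathcal{M}}
\newcommand{\f}{\boldsymbol}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Dean--Kawasaki fluctuations by characteristic functions]{The discretised Dean--Kawasaki equation and the characteristic function of density fluctuations}
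\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dean--Kawasaki equation models the density of $N$ independent Brownian particles. Cornalba and Fischer proved, by induction over the order, that its finite difference discretisations reproduce the particle fluctuations to arbitrary order in $N^{-1/2}$, up to the numerical error.

We give a short proof with no induction. A single bounded martingale determines the characteristic function of the discrete fluctuations at all frequencies up to order $N^{1/2}$, and Fourier smoothing does the rest. The resulting theorem is stronger: the rate $N^{-j/2}$ holds for observables with $j$ rather than $2j-1$ derivatives, the test functions need neither extra regularity nor orthogonality, and there is no error term for the negative part of the solution.
\end{abstract}

\maketitle

\section{Introduction}

In fluctuating hydrodynamics, the density of $N\gg1$ independent diffusing particles is described by the Dean--Kawasaki equation \cite{Dean,Kawasaki}
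\begin{align}\label{DK}
\partial_t\rho=\frac12\Delta\rho+N^{-1/2}\nabla\cdot\big(\sqrt{\rho}\,\dot{\f W}\big),
\end{align}
where $\dot{\f W}$ is a vector-valued space-time white noise. By a theorem of Konarovskyi, Lehmann, and von Renesse \cite{KLvR}, every martingale solution of \eqref{DK} is an empirical measure
\begin{align*}
\mu^N_t:=\frac1N\sum_{k=1}^N\delta_{\f B_k(t)}
\end{align*}
of independent Brownian motions $\f B_k$. The equation becomes a coarse-grained model only once it is regularised. Cornalba and Fischer \cite{CF} showed that a finite difference scheme of order $p+1$ is a very accurate regularisation. If the mesh size satisfies $h\gg N^{-1/d}$, the rescaled fluctuations of the scheme and of the particles differ in law by at most $C(h^{p+1}+N^{-j/2})$, plus a term for the negative part of the discrete solution $\rho_h$. Here $j$ is arbitrary, and the laws are compared on observables with $2j-1$ bounded derivatives.

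Their proof gains one factor $N^{-1/2}$ at a time. Each step uses two derivatives of the observable and adds a new test function. It also requires a backward diffusion equation for the observable, estimated in weighted spaces, and the sharp count $2j-1$ needs a lower bound on a covariance matrix.

In the present work we avoid this recursion. For an \emph{exponential} observable, the whole It\^o correction can be absorbed in a Hamilton--Jacobi equation for the test function. We solve this equation on the grid, with imaginary data. This yields the characteristic function of the discrete fluctuations for frequencies $|\xi|\le cN^{1/2}$, with an error smaller than every power of $N$. The term $N^{-j/2}$ is then simply the cost of discarding higher frequencies, and the order $j$ plays no role until a final application of Taylor's formula.

\subsection{Related Literature}
The duality between $\mu^N$ and the viscous Hamilton--Jacobi equation, solved by the Cole--Hopf transform, comes from \cite{KLvR}. Djurdjevac, Kremp, and Perkowski \cite{DKP} used it to bound the weak error of an SPDE approximation of \eqref{DK}. The closest work in method is by Damnjanovi\'c, Djurdjevac, and Perkowski \cite{DDP}, who treat a spectral regularisation. They extend the duality to complex test functions $\varphi$, compare the transforms $\E[e^{\langle\cdot,\varphi\rangle}]$, and obtain moments from Cauchy's formula. Their estimate uses the continuous dual equation and contains a factor $e^{C\|\varphi\|_\infty}$. Characteristic functions of fluctuations involve $\|\varphi\|_\infty$ between $N^{1/2}$ and $N$, so that estimate does not give the theorem of \cite{CF}. What we add is the discrete dual equation, a sign property which keeps the associated martingale bounded by one on this whole range, and the passage to the metrics of \cite{CF}.

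The recursive method of \cite{CF} has been carried over to weakly interacting particles \cite{CFIR}, to discontinuous Galerkin schemes \cite{ACS}, and to active matter \cite{CWZ}. Our argument uses the independence of the particles, and we make no claim about interacting systems.

Several of our tools are classical. Exponential martingales built from Riccati equations are the basis of the theory of affine processes \cite{DFS}. Solving a nonlinear scheme by combining consistency with an inverse estimate goes back to Strang \cite{Strang}. For Fourier smoothing see \cite{BR}, and for kernels with vanishing moments see, e.g., \cite{BG}. From \cite{CF} we take the idea of controlling $\rho_h^-$ by a stopping time and a union bound, and the comparison of heat flows in Fourier variables. No result of these papers is used without proof.

\section{Main results and summary}

We work on $\Td:=[-\pi,\pi)^d$ with $d\le3$, and write $(\cdot,\cdot)_h$ for the inner product on the grid. Given times $\f T=(T_1,\dots,T_M)$ and real test functions $\f\varphi=(\varphi_1,\dots,\varphi_M)$, the rescaled fluctuations are the random vectors
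\begin{align*}
X_h:=\Big(N^{1/2}\big(\rho_h(T_m)-\E[\rho_h(T_m)],\varphi_m\big)_h\Big)_{m=1}^M,\qquad
X:=\Big(N^{1/2}\big\langle\mu^N_{T_m}-\E[\mu^N_{T_m}],\varphi_m\big\rangle\Big)_{m=1}^M.
\end{align*}
As in \cite{CF}, they are compared in the distances
\begin{align*}
d_{-j}[X_h,X]:=\sup\Big\{\big|\E[\psi(X_h)]-\E[\psi(X)]\big|\ :\ \max_{1\le n\le j}\|D^n\psi\|_{L^\infty}\le1\Big\}.
\end{align*}

\begin{theorem}[Accuracy of the finite difference Dean--Kawasaki model]\label{main}
Suppose that Assumptions FD1--FD4 below hold, and let $\rho_h$ solve the model of Definition FD-DK on $[0,T]$. For all $M,j\in\mathbb N$, all $0\le T_1\le\dots\le T_M\le T$, and all $\f\varphi\in[W^{p+2,\infty}(\Td)]^M$, we have
\begin{align}\label{mainbound}
d_{-j}[X_h,X]\le C(M,p,j,\|\f\varphi\|_{W^{p+2,\infty}},\rho_{min},\rho_{max},\f T)\,\big(h^{p+1}+N^{-j/2}\big).
\end{align}
Moreover, with $c,C>0$ depending on $\rho_{min}$ and $\rho_{max}$,
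\begin{align}\label{negbound}
\E\Big[\sup_{t\in[0,T]}\|\rho_h^-(t)\|_h^2\Big]^{1/2}\le C\exp(-cNh^d).
\end{align}
All constants may also depend on $d$, the stencils, and the constants in the assumptions.
\end{theorem}

A few comments relate this statement to the first main theorem in \cite[Section 2]{CF}.
\begin{itemize}
\item That theorem takes $\f\varphi\in[W^{p+\Theta+j+1,\infty}]^M$, where $\Theta\in\{0,d/2+1\}$, normalised in $L^2$ and orthogonal at equal times. Writing $\mathcal N$ for the left-hand side of \eqref{negbound}, it asserts that
\begin{align*}
d_{-(2j-1)}[X_h,X]\le C\big(\mathcal N+h^{p+1}+N^{-j/2}\big),\qquad
\mathcal N\le C\Big\{\exp\Big(-\frac{\rho_{min}(Nh^d)^{1/2}}{C\rho_{max}^{1/2}}\Big)+e^{-c/h}\Big\}.
\end{align*}
Both bounds follow from Theorem \ref{main}, because $d_{-(2j-1)}\le d_{-j}$, $p+\Theta+j+1\ge p+2$, and $e^{-cy}\le C(b,c)e^{-b\sqrt y}$ for all $b,y>0$.
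\item In Theorem \ref{main} the regularity of $\f\varphi$ does not grow with $j$, and the covariance of $X$ may be degenerate. No discrete maximum principle is needed.
\item The assumptions are those of \cite{CF}, with one inequality made explicit. It is used there without being listed, and their theorem is false in general without it; see Remark \ref{rem:stab}.
\item We do not revisit the separate moment estimates or the finite element variants in \cite{CF}.
\end{itemize}

\subsection{Structure of the paper}
Subsections \ref{ss:not} and \ref{ss:ass} fix the notation and the model, and Subsection \ref{ss:ideas} outlines the argument. The dual equations are solved in Subsection \ref{ss:dual} and used in Subsection \ref{ss:key} to compare characteristic functions. Theorem \ref{main} is proved in Subsection \ref{ss:proof}. Two estimates which do not depend on the rest are postponed: a tail bound for $\rho_h$ (Subsection \ref{ss:exp}) and a deterministic error bound for the heat flow (Appendix \ref{app}).

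\section{Analysis for finite difference discretisations}

\subsection{Notation}\label{ss:not}
Let $p\ge1$, $N\ge2$, and $h=2\pi/L$ with $L\in2\mathbb N$. We abbreviate $\delta:=h^{p+1}$. Functions on $\Td$ are restricted to the periodic grid $G_{h,d}:=h\Z^d\cap\Td$ without change of notation.

Complex conjugation is denoted by a star, and \emph{all products are bilinear}. Thus $a^2=a\cdot a$ and $|a|^2=a\cdot a^*$ for $a\in\C^d$, and
\begin{align*}
(f,g)_h:=h^d\sum_{x\in G_{h,d}}f(x)\cdot g(x),\qquad \|f\|_h^2:=(f,f^*)_h,\qquad \|f\|_{[t,T]}^2:=\int_t^T\|f(s)\|_h^2\,\dd s.
\end{align*}
We write $P_t:=e^{t\Delta/2}$, $P^h_t:=e^{t\Delta_h/2}$, $\overline\mu_t:=\E[\mu^N_t]$, and $y^\pm:=\max\{\pm y,0\}$. Constants $c,C>0$ depend only on the quantities allowed in Theorem \ref{main}.

\subsection{Assumptions and discretised Dean--Kawasaki model}\label{ss:ass}

\begin{FDa}[Discrete differential operators]
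The difference operators $\nabla_h$ and $\Delta_h$ are $h^{-1}$, respectively $h^{-2}$, times fixed finite real combinations of grid shifts. They annihilate constants, and $\Delta_h$ is symmetric. They are consistent of order $p+1$: for smooth $f$,
\begin{align}\label{cons}
\|\nabla_hf-\nabla f\|_\infty\le C\delta\|f\|_{W^{p+2,\infty}},\qquad \|\Delta_hf-\Delta f\|_\infty\le C\delta\|f\|_{W^{p+3,\infty}}.
\end{align}
Finally, every grid function $f$ satisfies
\begin{align}\label{stab}
\|\nabla_hf\|_h^2\le-C(\Delta_hf,f^*)_h.
\end{align}
\end{FDa}

\begin{FDb}[Initial data]
The positions $\f B_k(0)$ and the grid function $\rho_{0,h}$ are deterministic, and $|\langle\mu^N_0,\eta\rangle-(\rho_{0,h},\eta)_h|\le C\delta\|\eta\|_{C^{p+1}}$ for all $\eta\in C^{p+1}$.
\end{FDb}

\begin{FDc}[Scaling]
For some fixed $c_0>0$, we have $h\ge c_0N^{-1/d}(\log N)^{2/d}(1+T)$.
\end{FDc}

\begin{FDd}[Mean-field limit]
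The function $\overline\rho_h(t):=P^h_t\rho_{0,h}$ satisfies $0<\rho_{min}\le\overline\rho_h\le\rho_{max}$ on $[0,T]$.
\end{FDd}

\begin{FDDK}[Finite difference Dean--Kawasaki model]
Let $(\f\beta_y)_{y\in G_{h,d}}$ be independent $d$-dimensional Brownian motions. A continuous adapted process $\rho_h$ solves the model if $\rho_h(0)=\rho_{0,h}$ and $\dd(\rho_h,f)_h=\frac12(\Delta_h\rho_h,f)_h\,\dd t+\dd\Mt_t(f)$ for every grid function $f$, where
\begin{align*}
\Mt_t(f):=-N^{-1/2}h^{d/2}\sum_{y\in G_{h,d}}\int_0^t\sqrt{\rho_h^+(y)}\;\nabla_hf(y)\cdot\dd\f\beta_y.
\end{align*}
\end{FDDK}

We use the same definition of $\Mt(f)$ for complex, time-dependent, deterministic $f$. If such an $f$ is continuous and piecewise $C^1$ in time, then
\begin{align}\label{ito}
\dd(\rho_h,f)_h=\big(\rho_h,\partial_tf+\tfrac12\Delta_hf\big)_h\,\dd t+\dd\Mt_t(f),\qquad
\dd\langle\Mt(f)\rangle_t=N^{-1}\big(\rho_h^+,(\nabla_hf)^2\big)_h\,\dd t.
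\end{align}
The distance of $\rho_h$ from its mean-field limit is measured by the continuous adapted process
\begin{align*}
S_t:=\sup_{s\in[t,T]}\big\|P^h_{s-t}\rho_h(t)-\overline\rho_h(s)\big\|_\infty.
\end{align*}
We set $\overline S:=\sup_{t\le T}S_t$ and $\tau_b:=\inf\{t:S_t\ge b\}\wedge T$. Proposition \ref{prop:tail} below shows that
\begin{align}\label{tailuse}
\E[\rho_h]=\overline\rho_h,\qquad\E[\overline S^2]\le C,\qquad\PP[\overline S\ge\rho_{min}/2]\le C(k)N^{-k}\quad\text{for every }k.
\end{align}

\begin{rem}\label{rem:stab}
In \cite{CF} it is assumed that $-(\Delta_hf,f)_h=\|\nabla_{D,h}f\|_h^2$ for a difference gradient $\nabla_{D,h}$ which may differ from $\nabla_h$. Inequality \eqref{stab} enters through the energy estimate in Step 1 of \cite[Subsection 3.8]{CF}, on which their bounds for $\rho_h$ and $\rho_h^-$ rest. It holds if $\nabla_h=\nabla_{D,h}$, and for every $\nabla_h$ if $\Delta_h$ is the nearest-neighbour Laplacian.

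It cannot be dropped. Let $d=1$, let $\Delta_h$ be the square of the centred difference, and let $\nabla_hf(x)=(-3f(x)+4f(x+h)-f(x+2h))/(2h)$. Take $\rho_{0,h}=1/(2\pi)$, with $N/L$ particles at each grid point. For $f=(-1)^{x/h}$ we have $\Delta_hf=0$ and $|\nabla_hf|=4/h$, so $\E[(\rho_h(T),f)_h^2]\ge16T/(Nh^2)$. Conservation of mass gives $|(\rho_h,f)_h|\le1+2(\rho_h^-,1)_h$. Hence $\mathcal N\to\infty$ as $Nh^2\to0$, a regime which FD3 allows.
\end{rem}

\subsection{Key ideas behind the proof}\label{ss:ideas}

\emph{Block 1. Exponential observables.} By \eqref{ito}, $\exp(N(\rho_h,u_h)_h)$ has no drift if $\rho_h\ge0$ and $u_h$ solves a discrete Hamilton--Jacobi equation. The frequency $\xi$ corresponds to data of size $N^{-1/2}|\xi|$, so solutions with small data cover all $|\xi|\le cN^{1/2}$.

\emph{Block 2. A sign.} For imaginary data, the real part of the exponent is, to leading order, minus a weighted Dirichlet energy. The martingale is therefore bounded by one until $S_t$ reaches $\rho_{min}/2$, and stopping it there costs only the probability in \eqref{tailuse}.

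\emph{Block 3. Numerical error.} Both characteristic functions now have the form $e^K$ with a deterministic exponent. Comparing the exponents is a matter of standard numerical analysis.

\emph{Block 4. Smoothing.} The exponents are holomorphic. Cauchy's estimates then turn a bound on their difference into a bound in $d_{-j}$.

\subsection{The dual equations}\label{ss:dual}
Components with $T_m=0$ vanish in both $X$ and $X_h$, and the assumptions persist if $T$ is decreased. In the proof of \eqref{mainbound} we may thus suppose that $0<T_1\le\dots\le T_M=T$.

For $z\in\C^M$, consider the backward equations
\begin{align}
\partial_tu+\tfrac12\Delta u+\tfrac12(\nabla u)^2&=0\quad\text{on }\Td,\label{HJ}\\
\partial_tu_h+\tfrac12\Delta_hu_h+\tfrac12(\nabla_hu_h)^2&=0\quad\text{on }G_{h,d},\label{HJh}\\
\partial_t\ell_h+\tfrac12\Delta_h\ell_h&=0\quad\text{on }G_{h,d},\notag
\end{align}
for $t\notin\{T_1,\dots,T_M\}$. All three functions vanish for $t>T$, are left-continuous, and have the same jumps $u(t)-u(t+)=\sum_{m:T_m=t}z_m\varphi_m$. In particular, $\ell_h(t)=\sum_{m:T_m\ge t}z_mP^h_{T_m-t}\varphi_m$.

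From now on $|z|<r_0$, where the constant $r_0\in(0,1]$ is taken small enough for the next two lemmas. With $\zeta:=N^{1/2}z$, we define
\begin{align*}
K(\zeta):=\frac N2\int_0^T\big\langle\overline\mu_t,(\nabla u)^2\big\rangle\,\dd t,\qquad
K_h(\zeta):=\frac N2\int_0^T\big(\overline\rho_h,(\nabla_hu_h)^2\big)_h\,\dd t.
\end{align*}

\begin{lemma}[Continuous dual equation]\label{lem:cont}
Equation \eqref{HJ} has a solution satisfying
\begin{gather}
\sup_t\|u\|_{W^{p+2,\infty}}+\int_0^T\|u\|_{W^{p+3,\infty}}\,\dd t\le C|z|,\label{ureg}\\
\|\nabla u(t)\|_{L^2}\le C\|\nabla u(s)\|_{L^2}\qquad\text{for }0\le t\le s\le T_1.\label{umono}
\end{gather}
The function $K$ is holomorphic, and $\E[e^{\zeta\cdot X}]=e^{K(\zeta)}$.
\end{lemma}

\begin{proof}
For a Brownian motion $\f B$ started at $0$, set
\begin{align*}
U(t,x):=\E\Big[\exp\Big(\sum_{m:T_m\ge t}z_m\varphi_m\big(x+\f B(T_m-t)\big)\Big)\Big].
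\end{align*}
Differentiating under the expectation gives $\|U-1\|_{W^{p+2,\infty}}\le C|z|$. If $T_m$ is the first observation time after $t$, and $t$ is not itself one, then $U(t)=P_{T_m-t}U(T_m)$ by the Markov property. Hence $\|U(t)-1\|_{W^{p+3,\infty}}\le C|z|(T_m-t)^{-1/2}$.

For small $r_0$ we have $|U-1|\le\frac12$. Then $u:=\log U$ is holomorphic in $z$, solves \eqref{HJ} with the right jumps, and satisfies \eqref{ureg} by the chain rule. Inequality \eqref{umono} holds because $\nabla U(t)=P_{s-t}\nabla U(s)$ and $|\nabla u|=|\nabla U|/|U|$.

By independence,
\begin{align*}
\E\Big[\exp\Big(N\sum_mz_m\langle\mu^N_{T_m},\varphi_m\rangle\Big)\Big]=\prod_{k=1}^NU(0,\f B_k(0))=\exp\big(N\langle\mu_0^N,u(0)\rangle\big).
\end{align*}
Duhamel's formula reads $u(0)=\sum_mz_mP_{T_m}\varphi_m+\frac12\int_0^TP_t(\nabla u(t))^2\,\dd t$. The first term is removed by centring, and the second gives $K(\zeta)$.
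\end{proof}

\begin{lemma}[Discrete dual equation]\label{lem:disc}
Equation \eqref{HJh} has a solution on $[0,T]$, holomorphic in $z$, with
\begin{align}\label{uerr}
\|\nabla_hu_h-\nabla u\|_{[0,T]}\le C\delta|z|,\qquad\|\nabla_hu_h\|_{[0,T]}\le C\|\nabla_h\ell_h\|_{[0,T]}.
\end{align}
Moreover, for all $t\in[0,T]$ and all weights $\omega=\omega(s,x)$ with $\rho_{min}/2\le\omega\le2\rho_{max}$,
\begin{align}\label{sign}
\bigg|\int_t^T\big(\omega,(\nabla_hu_h)^2-(\nabla_h\ell_h)^2\big)_h\,\dd s\bigg|\le\frac12\int_t^T\big(\omega,|\nabla_h\ell_h|^2\big)_h\,\dd s.
\end{align}
\end{lemma}

\begin{proof}
If $f$ is continuous in time, $f(T)=0$, and $\partial_tf+\frac12\Delta_hf=-F$, then testing with $f^*$ and using \eqref{stab} gives
\begin{align}\label{energy}
\sup_{[t,T]}\|f\|_h^2+\|\nabla_hf\|_{[t,T]}^2\le C\int_t^T(|f|,|F|)_h\,\dd s.
\end{align}
We apply this twice.

\textbf{Step 1: comparison with $u$.} Equation \eqref{HJh} is a polynomial ODE, which we solve backwards from $T$. On any interval $[t,T]$ of existence, $w:=u_h-u$ has no jumps and satisfies \eqref{energy} with
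\begin{align*}
F=\nabla_hu\cdot\nabla_hw+\tfrac12(\nabla_hw)^2+r,\qquad r:=\tfrac12(\Delta_h-\Delta)u+\tfrac12\big((\nabla_hu)^2-(\nabla u)^2\big).
\end{align*}
By \eqref{cons} and \eqref{ureg}, $\|\nabla_hu\|_\infty\le C|z|$ and $\int_0^T\|r\|_\infty\,\dd t\le C\delta|z|$. With $A:=\sup_{[t,T]}\|w\|_h$ and $I:=\|\nabla_hw\|_{[t,T]}$, we obtain
\begin{align*}
A^2+I^2\le C\Big(|z|AI+I^2\sup_{[t,T]}\|w\|_\infty+\delta|z|A\Big).
\end{align*}
Fix $a>0$ so small that the first two terms on the right can be absorbed whenever $|z|\le a$ and $\sup_{[t,T]}\|w\|_\infty\le a$. In that case $A+I\le C\delta|z|$. Since $p+1>d/2$, it follows that $\|w\|_\infty\le h^{-d/2}A\le C|z|$, which is at most $a/2$ for small $r_0$.

By continuity, $\|w\|_\infty$ never reaches $a$. The solution therefore exists on $[0,T]$ and satisfies $\|u_h\|_\infty\le C|z|$. As the solution of a polynomial ODE with data linear in $z$, it is holomorphic in $z$. The first bound in \eqref{uerr} follows from $I\le C\delta|z|$ and \eqref{cons}.

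\textbf{Step 2: comparison with $\ell_h$.} The linearisation of $u_h$ at $z=0$ is $\ell_h$, so $\|\ell_h\|_\infty\le C|z|$ as well. The difference $v:=u_h-\ell_h$ has no jumps and satisfies \eqref{energy} with $F=\frac12(\nabla_hu_h)^2$. Hence $\|\nabla_hv\|_{[t,T]}^2\le C|z|\,\|\nabla_hu_h\|_{[t,T]}^2$, and by absorption
\begin{align*}
\|\nabla_hv\|_{[t,T]}\le C|z|^{1/2}\|\nabla_h\ell_h\|_{[t,T]}.
\end{align*}
This gives the second bound in \eqref{uerr}. It also gives \eqref{sign} for small $r_0$, because $(\nabla_hu_h)^2-(\nabla_h\ell_h)^2=\nabla_hv\cdot(2\nabla_h\ell_h+\nabla_hv)$.
\end{proof}

\subsection{The key step: comparison of characteristic functions}\label{ss:key}

\begin{proposition}[Characteristic function of the scheme]\label{prop:char}
For $\xi\in\R^M$ with $|\xi|<r_0N^{1/2}$,
\begin{align*}
\big|\E[e^{i\xi\cdot X_h}]-e^{K_h(i\xi)}\big|\le2\,\PP[\overline S\ge\rho_{min}/2].
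\end{align*}
\end{proposition}

\begin{proof}
Let $z=iN^{-1/2}\xi$, $v=u_h-\ell_h$, and $\tau:=\tau_{\rho_{min}/2}$. Consider
\begin{align*}
\mathcal F_t:=\exp\big(N\Mt_t(\ell_h)+N(\rho_h(t),v(t))_h\big).
\end{align*}
Applying \eqref{ito} to $P^h_{T_m-t}\varphi_m$ on $[0,T_m]$ shows that $N\Mt_T(\ell_h)=i\xi\cdot X_h$. Duhamel's formula for $v$ gives
\begin{align}\label{duh}
(\rho_h(t),v(t))_h=\frac12\int_t^T\big(P^h_{s-t}\rho_h(t),(\nabla_hu_h(s))^2\big)_h\,\dd s.
\end{align}
Thus $\mathcal F_0=e^{K_h(i\xi)}$ and $\mathcal F_T=e^{i\xi\cdot X_h}$. By \eqref{ito} applied to $v$,
\begin{align*}
\mathcal F_t=\mathcal F_0\exp\Big(N\Mt_t(u_h)-\frac N2\int_0^t\big(\rho_h,(\nabla_hu_h)^2\big)_h\,\dd s\Big).
\end{align*}
On $[0,\tau]$ we have $\rho_h=\rho_h^+$. There the last factor is the stochastic exponential of $N\Mt(u_h)$, so $\mathcal F_{t\wedge\tau}$ is a local martingale.

For $t\le\tau$, the weight $\omega(s):=P^h_{s-t}\rho_h(t)$ is admissible in \eqref{sign}. As $\ell_h$ is purely imaginary, $(\nabla_h\ell_h)^2=-|\nabla_h\ell_h|^2$, and \eqref{sign} shows that \eqref{duh} has nonpositive real part. Since $\Mt(\ell_h)$ is purely imaginary too, $|\mathcal F_t|\le1$ for $t\le\tau$. Hence $\E[\mathcal F_\tau]=\mathcal F_0$. Finally, $|\mathcal F_T-\mathcal F_\tau|\le2$, and this difference vanishes unless $\overline S\ge\rho_{min}/2$.
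\end{proof}

Let $\Sigma$ be the real, symmetric, positive semidefinite $M\times M$ matrix defined by
\begin{align*}
\zeta\cdot\Sigma\zeta=N\int_0^T\big(\overline\rho_h,(\nabla_h\ell_h)^2\big)_h\,\dd t,\qquad\text{so that}\quad
|\zeta|_\Sigma^2:=\zeta^*\cdot\Sigma\zeta=N\int_0^T\big(\overline\rho_h,|\nabla_h\ell_h|^2\big)_h\,\dd t.
\end{align*}

\begin{proposition}[Comparison of the exponents]\label{prop:exp}
For $\zeta\in\C^M$ with $|\zeta|<r_0N^{1/2}$,
\begin{align}
\big|K_h(\zeta)-\tfrac12\zeta\cdot\Sigma\zeta\big|&\le\tfrac14|\zeta|_\Sigma^2,\label{K1}\\
|K_h(\zeta)-K(\zeta)|&\le C\delta|\zeta|\big(|\zeta|_\Sigma+\delta|\zeta|\big).\label{K2}
\end{align}
\end{proposition}

\begin{proof}
Inequality \eqref{K1} is \eqref{sign} with $t=0$ and $\omega=\overline\rho_h$. For \eqref{K2}, put $g:=\nabla u$ and $q:=N^{-1/2}(|\zeta|_\Sigma+\delta|\zeta|)$. By \eqref{uerr}, $\|\nabla_hu_h\|_{[0,T]}+\|g\|_{[0,T]}\le Cq$, and therefore
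\begin{align}\label{K2a}
\bigg|\int_0^T\big(\overline\rho_h,(\nabla_hu_h)^2-g^2\big)_h\,\dd t\bigg|\le C\delta|z|q.
\end{align}

It remains to replace $\overline\rho_h$ by $\overline\mu_t$. We use the Gagliardo--Nirenberg inequality \cite{Nirenberg}: for integers $n\ge1$ and $0\le k\le n$,
\begin{align*}
\|D^kg\|_{L^r}\le C\|g\|_{W^{n,\infty}}^{k/n}\|g\|_{L^2}^{1-k/n},\qquad\frac1r=\frac12\Big(1-\frac kn\Big).
\end{align*}
By H\"older's inequality, a product of derivatives of $g$ of orders $k$ and $n-k$ thus has $L^2$ norm at most $C\|g\|_{W^{n,\infty}}\|g\|_{L^2}$. With \eqref{ureg}, this gives
\begin{align*}
\|g^2\|_{H^{p+1}}+\big\||g|^2\big\|_{H^{p+1}}\le C|z|\,\|g\|_{L^2}.
\end{align*}
The quadrature bound \eqref{quad} of Lemma \ref{lem:heat}, applied to $|g|^2$, now yields $\|g\|_{L^2}\le\|g\|_h+C\delta|z|$. Hence $\int_0^T\|g\|_{L^2}^2\,\dd t\le Cq^2$, and \eqref{umono} gives $\|g(t)\|_{L^2}\le Cq$ for $t\le T_1/2$. Using \eqref{heat} and $d<4$, we conclude that
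\begin{align*}
\int_0^T\big|(\overline\rho_h,g^2)_h-\langle\overline\mu_t,g^2\rangle\big|\,\dd t\le C\delta|z|\int_0^Tt^{-d/4}\|g\|_{L^2}\,\dd t\le C\delta|z|q.
\end{align*}
Adding \eqref{K2a} and multiplying by $N/2$ proves \eqref{K2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ss:proof}
Set $\eps:=\delta+N^{-1/2}$. Fix a smooth radial function $\chi\colon\R^M\to[0,1]$, equal to $1$ near $0$ and supported in $\{|\xi|\le r_0/2\}$. We write $\hat f(\xi):=\int e^{i\xi\cdot x}f(x)\,\dd x$.

\begin{lemma}[Fourier smoothing]\label{lem:smooth}
Let $G:=e^{K_h}-e^K$, and let $f$ be the Schwartz function with $\hat f(\xi)=\chi(\eps\xi)G(i\xi)$. Then $|\int\psi f\,\dd x|\le C\delta\|D\psi\|_{L^\infty}$ for every Lipschitz function $\psi$ on $\R^M$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Gaussian bound for $G$.} After an orthogonal change of coordinates, $\Sigma+\eps^2\mathrm{Id}=\Lambda^2$ with $\Lambda=\operatorname{diag}(\sigma_1,\dots,\sigma_M)$ and $\sigma_1\ge\dots\ge\sigma_M\ge\eps$. Let $\zeta=\theta+i\xi$ satisfy $\eps|\zeta|<r_0$ and $|\Lambda\theta|\le1$. Proposition \ref{prop:exp} gives
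\begin{align*}
\Re K_h\le\tfrac34|\theta|_\Sigma^2-\tfrac14|\xi|_\Sigma^2\le1-\tfrac14|\Lambda\xi|^2,\qquad|K_h-K|\le C\delta|\zeta||\Lambda\zeta|\le C|\Lambda\zeta|.
\end{align*}
Consequently,
\begin{align}\label{Gbound}
|G(\zeta)|\le|K_h-K|\,e^{\Re K_h+|K_h-K|}\le C\delta|\zeta|\,e^{-|\Lambda\xi|^2/8}.
\end{align}

\textbf{Step 2: marginals.} Fix $m\le M$ and identify $\C^m$ with $\C^m\times\{0\}\subset\C^M$. Let $f_m$ be the marginal of $f$ in the first $m$ variables. The rescaled function $\tilde f_m(y):=\sigma_1\cdots\sigma_mf_m(\Lambda y)$ has Fourier transform
\begin{align*}
H(\eta)=\chi(\eps\Lambda^{-1}\eta)\,G(i\Lambda^{-1}\eta),\qquad\eta\in\R^m.
\end{align*}
On $\C^m$ we have $|\Lambda^{-1}\eta|\le|\eta|/\sigma_m$ and $\eps/\sigma_m\le1$. The first factor thus has bounded derivatives. For $\eta$ in its support, \eqref{Gbound} applies on the complex ball of radius $r_0/4$ around $\eta$, and bounds the second factor there by $C\delta\sigma_m^{-1}e^{-|\eta|^2/16}$. Cauchy's estimates give
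\begin{align*}
|D^nH(\eta)|\le C\delta\sigma_m^{-1}e^{-|\eta|^2/16}\qquad\text{for }n\le m+2.
\end{align*}
By Fourier inversion, $|\tilde f_m(y)|\le C\delta\sigma_m^{-1}(1+|y|)^{-m-2}$. Hence $\int|x_m||f_m|\,\dd x=\sigma_m\int|y_m||\tilde f_m|\,\dd y\le C\delta$.

\textbf{Step 3: telescoping.} Write $\psi=\psi(0)+\sum_m\psi_m$, where
\begin{align*}
\psi_m(x):=\psi(x_1,\dots,x_m,0,\dots,0)-\psi(x_1,\dots,x_{m-1},0,\dots,0).
\end{align*}
Each $\psi_m$ depends on the first $m$ variables only, and $|\psi_m|\le\|D\psi\|_{L^\infty}|x_m|$. Since $\int f\,\dd x=G(0)=0$, the claim follows from Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound \eqref{negbound} is part of Proposition \ref{prop:tail}. To prove \eqref{mainbound}, let $\psi$ be admissible in the definition of $d_{-j}$, with $\psi(0)=0$.

\textbf{Step 1: truncation.} Let $R:=N^{j+1}$ and $\psi_R:=\psi\,\chi(\cdot/R)$. The derivatives of $\psi_R$ of orders $1,\dots,j$ are bounded by $C$, and $|\psi-\psi_R|(x)\le C|x|^2/R$. Since $|X|\le CN^{1/2}$ and $|X_h|\le CN^{1/2}\overline S$, \eqref{tailuse} shows that replacing $\psi$ by $\psi_R$ costs at most $CN^{-j}$.

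\textbf{Step 2: mollification.} Let $\kappa_\eps$ be the kernel with $\hat\kappa_\eps=\chi(\eps\,\cdot)$. It is even and has integral one. Its moments of positive order vanish, because $\chi$ is constant near $0$. By Taylor's formula,
\begin{align*}
\|\psi_R-\psi_R*\kappa_\eps\|_{L^\infty}\le C\eps^j\le C(\delta+N^{-j/2}).
\end{align*}

\textbf{Step 3: conclusion.} Since $\E[e^{i\xi\cdot X}]=e^{K(i\xi)}$ by Lemma \ref{lem:cont}, we have
\begin{align*}
\E[(\psi_R*\kappa_\eps)(X_h)]-\E[(\psi_R*\kappa_\eps)(X)]=\int\psi_Rf\,\dd x+\int\psi_Rf_0\,\dd x,
\end{align*}
where $f$ is as in Lemma \ref{lem:smooth} and $\hat f_0(\xi)=\chi(\eps\xi)\big(\E[e^{i\xi\cdot X_h}]-e^{K_h(i\xi)}\big)$. The first integral is at most $C\delta$ in modulus. By Proposition \ref{prop:char}, the second is at most
\begin{align*}
\|\psi_R\|_{L^1}\|\hat f_0\|_{L^1}\le CR^{M+1}N^{M/2}\,\PP[\overline S\ge\rho_{min}/2]\le CN^{-j},
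\end{align*}
where we used \eqref{tailuse} with $k$ large. This proves \eqref{mainbound}.
\end{proof}

\subsection{Exponentially decaying estimates for $\overline S$ and $\rho_h^-$}\label{ss:exp}
Here $T$ is again any time for which FD1--FD4 hold, and the constants do not depend on $T$.

\begin{proposition}\label{prop:tail}
For all $b\ge\rho_{min}/2$, we have $\PP[\overline S\ge b]\le C\exp(-cbNh^d)$. Consequently, \eqref{tailuse} and \eqref{negbound} hold.
\end{proposition}

\begin{proof}
\textbf{Step 1: one point.} Fix $s\ge0$ and $x\in G_{h,d}$, and let $\phi:=h^{-d}\mathbf 1_{\{x\}}$. By \eqref{ito},
\begin{align*}
Y^{s,x}_t:=\big(P^h_{s-t}(\rho_h-\overline\rho_h)(t)\big)(x)=\Mt_t(P^h_{s-\cdot}\,\phi),\qquad t\le s\wedge T,
\end{align*}
is a continuous local martingale started at $0$. By \eqref{stab}, $\int_0^\infty\|\nabla_hP^h_t\phi\|_h^2\,\dd t\le C\|\phi\|_h^2=Ch^{-d}$. Up to time $\tau_b$ we have $\rho_h^+\le\rho_{max}+b\le Cb$, so the quadratic variation of $Y^{s,x}$ is at most $V:=Cb/(Nh^d)$. A continuous local martingale started at $0$ with quadratic variation at most $V$ reaches modulus $a$ with probability at most $2e^{-a^2/(2V)}$ \cite[Chapter IV, \S3]{RY}. For fixed $\gamma>0$, this gives
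\begin{align}\label{onepoint}
\PP\Big[\sup_{t\le s\wedge\tau_b}|Y^{s,x}_t|\ge\gamma b\Big]\le2\exp(-c\gamma^2bNh^d).
\end{align}

\textbf{Step 2: union bound.} The operator norm of $\Delta_h$ on $L^\infty$ is at most $Ch^{-2}$. Hence there is a constant $\gamma>0$ with $\|P^h_tf\|_\infty\ge\gamma\|f\|_\infty$ for $0\le t\le h^2$.

If $\overline S\ge b$, then $\max_x|Y^{s',x}_{\tau_b}|\ge b$ for some $s'\in[\tau_b,T]$. Rounding $s'$ up to a multiple $s$ of $h^2$, we get $\max_x|Y^{s,x}_{\tau_b}|\ge\gamma b$. By FD3, the number of such pairs $(s,x)$ is at most $C(1+T)h^{-d-2}\le CN^3$. Again by FD3, $Nh^d\ge c(\log N)^2$. We may thus sum \eqref{onepoint} over all pairs and absorb the factor $N^3$ in the exponential, which proves the tail bound.

\textbf{Step 3: consequences.} The tail bound and $Nh^d\ge c(\log N)^2$ give the last two statements in \eqref{tailuse}. For $s\le T$, the local martingale $Y^{s,x}$ is dominated by $\overline S$, so $\E[Y^{s,x}_s]=0$, that is, $\E[\rho_h]=\overline\rho_h$. Finally, $\rho_h^-\le\overline S\,\mathbf 1_{\{\overline S\ge\rho_{min}\}}$ by FD4, and integrating the tail bound yields \eqref{negbound}.
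\end{proof}

\appendix
\section{Standard estimates for the discrete heat flow}\label{app}

\begin{lemma}\label{lem:heat}
For $f\in H^{p+1}(\Td)$ and $0<t\le T$,
\begin{align}
\Big|(1,f)_h-\int_{\Td}f\,\dd x\Big|&\le C\delta\|f\|_{H^{p+1}},\label{quad}\\
\big|(\overline\rho_h(t),f)_h-\langle\overline\mu_t,f\rangle\big|&\le C(T)\,\delta\,t^{-d/4}\|f\|_{H^{p+1}}.\label{heat}
\end{align}
\end{lemma}

\begin{proof}
For $k\in\Z^d$, let $e_k(x):=e^{ik\cdot x}$ and $\langle k\rangle:=1+|k|$. Since $2(p+1)>d$, the Fourier series of $f$ converges absolutely. If $m_k$ denotes the error for $f=e_k$, it suffices by the Cauchy--Schwarz inequality to bound $\sum_k\langle k\rangle^{-2(p+1)}|m_k|^2$.

For \eqref{quad}, $m_k=(2\pi)^d$ if $k\in L\Z^d\setminus\{0\}$, and $m_k=0$ otherwise. The sum is therefore at most $C\delta^2$.

For \eqref{heat}, write $\Delta_he_k=-\lambda_ke_k$. By FD1, $\lambda_k\ge0$, $\lambda_0=0$, and $|\lambda_k-|k|^2|\le C\delta\langle k\rangle^{p+3}$. With $a_k:=(\rho_{0,h},e_k)_h$,
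\begin{align*}
m_k=e^{-t|k|^2/2}\big(a_k-\langle\mu_0^N,e_k\rangle\big)+\big(e^{-t\lambda_k/2}-e^{-t|k|^2/2}\big)a_k.
\end{align*}
By FD2, the first term contributes at most $C\delta^2\sum_ke^{-t|k|^2}\le C(T)\delta^2t^{-d/2}$ to the sum.

Convexity gives $|e^{-t\alpha}-e^{-t\beta}|\le|\alpha-\beta|/\max\{\alpha,\beta\}$ for distinct $\alpha,\beta\ge0$. The second term is thus at most $C\min\{1,\delta\langle k\rangle^{p+1}\}|a_k|$, and it contributes at most
\begin{align*}
C\sum_k\min\big\{\delta^2,\langle k\rangle^{-2(p+1)}\big\}|a_k|^2.
\end{align*}
On the cell $Ln+[-L/2,L/2)^d$, $n\in\Z^d$, the minimum is at most $C\delta^2\langle n\rangle^{-2(p+1)}$. The sum of $|a_k|^2$ over this cell equals $(2\pi)^d\|\rho_{0,h}\|_h^2\le C$ by the discrete Parseval identity. Summing over $n$ gives $C\delta^2$ and completes the proof.
\end{proof}

\end{document}
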